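\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tp}{\mathcal{T}_{\mathrm{poly}}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\Gra}{\mathsf{Gra}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
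\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\al}{\alpha}

\title{Wheels, the affine line, and the action of $\grt$ on the cohomology of polyvector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dolgushev, Rogers and Willwacher that Deligne--Drinfeld elements act on the cohomology of polyvector fields of a smooth variety $X$ by Gerstenhaber derivations, and that these derivations are non-zero multiples of contractions with odd components of the Chern character. The main simplification is that the cup product on $X$ can be read off from the Schouten bracket on $X\times\bbA^1$. This removes the deformation theory of the Gerstenhaber operad from the argument.
\end{abstract}

\tableofcontents

\section{Introduction}

The Grothendieck--Teichm\"uller Lie algebra $\grt$ (also written $\grt_1$) goes back to V.~Drinfeld \cite{Dr}. Its elements are Lie series in two letters $x,y$. For each odd $n\ge3$ it contains homogeneous elements of the form
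\begin{equation}\label{DD}
\sigma_n=\mathrm{ad}_x^{\,n-1}(y)+(\text{Lie words containing $y$ at least twice}),
\end{equation}
known as Deligne--Drinfeld elements. T.~Willwacher \cite{W} identified $\grt$ with the zeroth cohomology of the graph complex $\GC$, which M.~Kontsevich \cite{K1} had introduced as a source of universal operations on polyvector fields on affine space.

In \cite{K2}, Kontsevich predicted that on a smooth variety $X$ these symmetries would act on $H^\bullet(X,\Tp)$ through the odd components of the Chern character. This was proved by V.~Dolgushev, C.~Rogers and T.~Willwacher \cite{DRW}. They constructed a morphism $\Theta$ from $\GC$ to the deformation complex of $\Tp$ and showed that graph cocycles act by derivations of the Gerstenhaber algebra $H^\bullet(X,\Tp)$. Their main theorem \cite[Theorem 8.1]{DRW} identifies the derivation attached to $\sigma_n$ with a non-zero multiple of the contraction with $\ch_n(X)$.

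In this paper we reprove all three statements, for the same morphism $\Theta$ and over any field of characteristic zero. We keep the starting point of \cite{DRW}, which is to twist the graph operations by the connection form of a Fedosov resolution. The proof differs in three places.

The main difference concerns the cup product. In \cite[Sections 5.4, 6.1, 7 and Appendix C.2]{DRW}, its Leibniz rule requires an extension of $\Theta$ to homotopy Gerstenhaber derivations, a comparison theorem between graph complexes and the deformation complex of the Gerstenhaber operad, and a computation with \v{C}ech cochains. We replace all of this by the identity
\begin{equation}\label{key-intro}
\{\pa_t\, u,\;t\,v\}=uv-t\,\pa_t\,\{u,v\}
\end{equation}
between polyvector fields on $X\times\bbA^1$, where $u,v$ come from $X$ and juxtaposition is the wedge product. The Leibniz rule for the bracket on $X\times\bbA^1$ is immediate from the construction of $\Theta$, and by \eqref{key-intro} it contains the Leibniz rule for the product on $X$.

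Second, the analysis of oriented paths which singles out the wheels in \cite[Claim 8.5]{DRW} is replaced by one count of arrows. Third, we build the resolution directly on the space of splittings of the jet algebra. No reduction by the general linear group is needed, and the Atiyah class is found by subtracting two connections.

No result of \cite{DRW} is assumed. Apart from standard facts and the definition of $\GC$, the only input is Willwacher's description of the graph classes attached to the elements \eqref{DD} (Theorem \ref{thm:W}). It gives the main theorem its meaning, it is also an input in \cite{DRW}, and we use it only in the last section.

\paragraph*{Related results}
Our resolution is a form of the algebraic formal geometry of A.~Yekutieli \cite{Ye} and M.~Van den Bergh \cite{VdB}. Globalization by twisting is the method of \cite{Do}; C.~Jost \cite{J} applied it to graph cocycles on real manifolds. The link between wheels and traces, and the practice of finding wheels by counting arrows, come from \cite{K3} and \cite{CV}. The description of the Atiyah cocycle as the differential of a connection, and hence as a Hessian, is taken from \cite{MSX}; see also \cite{LSX}. On the level of graphs, inserting the pair $(\pa_t\,u,\,tv)$ and setting $t=\pa_t=0$ deletes an edge between two marked vertices. This operation occurs in the explicit description of the map $H^0(\GC)\to\grt$ in \cite{RW}.

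A recent account of the theorem, following \cite{DRW}, is given in \cite{Fa}. We know of no other earlier proof. The Deligne--Drinfeld conjecture, now a theorem \cite{O,W2}, plays no role here.

\paragraph*{Structure of the paper}
Section \ref{sec:res} constructs the resolution and Section \ref{sec:At} locates the Atiyah class in it. Section \ref{sec:GC} recalls $\GC$, and Section \ref{sec:Theta} constructs $\Theta$. The action on cohomology is computed in Section \ref{sec:wheels}, and the cup product is treated in Section \ref{sec:cup}. The main theorem is stated and deduced in Section \ref{sec:main}.

\subsection{Notation and conventions}

The field $\bbK$ has characteristic zero, and $X$ is a smooth variety over $\bbK$ of dimension $m$. A \emph{chart} is an affine open set $U$ with functions $x^1,\dots,x^m$ whose differentials form a basis of $\Omega^1_U$. We fix a finite cover by charts $U_\al$ and compute cohomology by \v{C}ech cochains. We sum over repeated indices, follow the Koszul sign rule, and let derivatives act from the left.

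In $\Tp=S_{\cO_X}(\cT_X[-1])$, vector fields have degree $1$. The Schouten bracket is graded symmetric of degree $-1$. In coordinates $z^a$, with odd generators $\zeta_a=\pa/\pa z^a$, it reads
\begin{equation}\label{Schouten}
\{u,v\}=\frac{\pa u}{\pa\zeta_a}\frac{\pa v}{\pa z^a}+(-1)^{|u|}\frac{\pa u}{\pa z^a}\frac{\pa v}{\pa\zeta_a}.
\end{equation}
The sheaf of algebras $\cC=S_{\cO_X}(\Omega^1_X[1])$ acts on $\Tp$, with $dz^a$ acting as $\pa/\pa\zeta_a$. A class $c\in H^n(X,\Omega^n_X)\subset H^0(X,\cC)$ therefore gives a degree zero operator $\iota_c$ on $H^\bullet(X,\Tp)$, the \emph{contraction} with $c$.

Let $\nabla_\al$ be the connection on $\cT_X|_{U_\al}$ for which the coordinate vector fields are parallel. The \v{C}ech cocycle $\nabla_\beta-\nabla_\al$ represents the Atiyah class
\[
\At\in H^1(X,\Omega^1_X\otimes\End\,\cT_X)\subset H^0(X,\cC\otimes\End\,\cT_X),
\]
and $\ch_n(X)=\tr(\At^n)/n!$. The other customary normalizations multiply $\ch_n(X)$ by a non-zero constant depending only on $n$.

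\section{The Fedosov resolution via the universal splitting}\label{sec:res}

\subsection{The sheaves $\cA$ and $\cB$}

Let $\cP$ be the completion of $\cO_{X\times X}$ along the diagonal, viewed as an $\cO_X$-algebra through the first factor. Let $\cI\subset\cP$ be the ideal of the diagonal, so that $\cI/\cI^2=\Omega^1_X$. On a chart,
\[
\cP=\cO_U[[\te^1,\dots,\te^m]],\qquad \te^a=1\otimes x^a-x^a\otimes1,
\]
and $1\otimes f$ is the Taylor series $\sum_J(\pa_x^Jf)\,\te^J/J!$.

A \emph{splitting} is a linear section $s$ of the projection $\cI\to\Omega^1_X$. On a chart it has the form
\begin{equation}\label{split}
s(dx^a)=\te^a+\sum_{|J|\ge2}c^a_J\,\te^J
\end{equation}
with arbitrary coefficients $c^a_J$, and this remains true after any (completed) base change. Splittings are therefore represented by a scheme $\pi:Y\to X$ with $\pi^{-1}(U)=\mathrm{Spec}\,\cO(U)[c^a_J]$. We set
\[
\cA=\pi_*\Omega^\bullet_{Y/\bbK},\qquad \cB=\cA\,\widehat\otimes_{\cO_X}\cP,
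\]
completing in each form degree separately. Equivalently, $\cB$ is the completion of $\cA\otimes_\bbK\cO_X$ along the diagonal. So it carries the differential $D=d\otimes1$ and receives the algebra map $\tau:\cO_X\to\cB$, $f\mapsto1\otimes f$, with $D\tau=0$. On a chart,
\[
\cB=\cA[[\te]],\qquad D|_{\cA}=d,\qquad D\te^a=-dx^a.
\]

For a (graded) vector bundle $\cE$ we put $\cB(\cE)=\cB\otimes_{\tau,\cO_X}\cE$, with differential $D\otimes1$. The induced maps $\tau:\cE\to\cB(\cE)$ respect all $\cO_X$-multilinear operations, in particular products, traces and contractions.

\begin{prop}\label{prop:res}
The map $\tau:\cE\to\cB(\cE)$ is a quasi-isomorphism on sections over every chart. Hence it induces an isomorphism on $H^\bullet(X,-)$.
\end{prop}

\begin{proof}
Over a chart $U$, the bundle $\cE$ is a summand of a free one, so we may take $\cE=\cO_X$. Give weight $1$ to each $\te^a$ and $dx^a$, and weight $0$ to $\cO(U)$, $c^a_J$ and $dc^a_J$. Then $D$ preserves the complete decreasing filtration of $\cB(U)$ by weight. The de Rham differential of $\cO(U)$ raises the weight, so the associated graded complex is
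\[
\cO(U)\otimes\big(\bbK[c,dc],\,d\big)\otimes\big(\bbK[\te,dx],\,-dx^a\,\pa/\pa\te^a\big).
\]
The last two factors are polynomial de Rham complexes, with cohomology $\bbK$. By completeness, the part of $\cB(U)$ of positive weight is acyclic. The quotient by it is $\cO(U)\otimes\bbK[c,dc]$, into which $\tau$ maps by the quasi-isomorphism $f\mapsto f\otimes1$. The last assertion follows because intersections of charts are charts.
\end{proof}

\subsection{Vertical polyvector fields and the form $\om$}

A vector field on $X$ acts on the second factor of $\cA\otimes_\bbK\cO_X$. This gives a derivation of $\cB$ which commutes with $D$, and $\pa/\pa x^a$ acts as $\pa/\pa\te^a$. Thus $\cB(\cT_X)$ is the sheaf of continuous $\cA$-linear derivations of $\cB$, with differential $[D,-]$. We call its sections \emph{vertical} vector fields. Accordingly,
\[
\cF=\cB(\Tp)
\]
is the sheaf of vertical polyvector fields, and it has an $\cA$-bilinear Schouten bracket. In the coordinates $\te^a$ the map $\tau:\Tp\to\cF$ is Taylor expansion, so it preserves both product and bracket. We use it to identify the Gerstenhaber algebras $H^\bullet(X,\Tp)$ and $H^\bullet(X,\cF)$.

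The universal splitting supplies a second system of vertical coordinates on each chart, $y^a=s(dx^a)\in\cB^0$. Write $\pa_a=\pa/\pa y^a$, and let $\xi_a$ be the corresponding odd generators. Then $\cF=\cA[[y]][\xi]$. We define
\[
\om^a=Dy^a\in\cA^1[[y]],\qquad \om=\xi_a\,\om^a\in\cF^2 .
\]
From now on, $d$ acts on $\cA[[y]][\xi]$ through the coefficients in $\cA$.

\begin{claim}\label{cl:om}
On each chart, the differential of $\cF$ satisfies
\begin{equation}\label{MC}
D=d+\{\om,-\},\qquad d\om+\tfrac12\{\om,\om\}=0 .
\end{equation}
For a second chart with coordinates $x'^a$, put $g^a_b=\pa x'^a/\pa x^b\in\cA^0$. Then
\begin{equation}\label{change}
y'^a=g^a_b\,y^b,\qquad \xi_b=g^a_b\,\xi'_a,\qquad \om'=\om+\xi'_a\,(dg^a_b)\,y^b .
\end{equation}
\end{claim}

\begin{proof}
On $\cB$ we have $D=d+\om^a\pa_a$, whence
\begin{equation}\label{Dpa}
[D,\pa_b]=-(\pa_b\om^a)\,\pa_a .
\end{equation}
So the derivations $D$ and $d+\{\om,-\}$ agree on $\cB$ and on the $\xi_b$. By \eqref{Schouten},
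\[
d\om+\tfrac12\{\om,\om\}=-\xi_a(d\om^a+\om^b\pa_b\om^a)=-\xi_aD^2y^a=0.
\]
The first formula in \eqref{change} is the linearity of $s$. The second is the chain rule, and the third follows by applying $D$ to the first.
\end{proof}

\begin{remark}\label{rem:same}
The resolution of \cite{DRW} consists of $\mathfrak{gl}_m$-basic forms on the scheme of formal coordinate systems, with values in formal polyvector fields. A formal coordinate system is a splitting together with a frame of $\Omega^1_X$, so that scheme is a principal $\mathrm{GL}_m$-bundle over $Y$. The frame $dx^a$ of a chart is a section of this bundle, along which the formal coordinates are our $y^a$. Restriction to the section identifies basic forms with $\cA[[y]][\xi]$. It takes the connection form of \cite{DRW} to our $\om$, since both are determined by the equations $(d+\om^b\pa_b)\,\tau(x^a)=0$. The two resolutions are thus the same.
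\end{remark}

\section{Atiyah class as the Hessian of $\om$}\label{sec:At}

Let $\varepsilon^c$ be the basis of $\cB(\Omega^1_X)$ dual to $\pa_c$. As a section of $\cB(\cC)$, it has degree $-1$ and acts on $\cF$ as $\pa/\pa\xi_c$. On each chart, consider the matrix $R$ with the degree zero entries
\begin{equation}\label{R}
R^a_b=(\pa_b\pa_c\,\om^a)\,\varepsilon^c .
\end{equation}

\begin{prop}\label{prop:At}
The matrices $R$ form a global cocycle of $\cB(\cC\otimes\End\,\cT_X)$ which represents $\tau(\At)$. Consequently the operator $\tr(R^n)$ on $\cF$ induces $n!\,\iota_{\ch_n(X)}$ on cohomology.
\end{prop}

\begin{proof}
Any system $z^a$ of vertical coordinates defines a vertical connection, which sends the pair of vertical vector fields $(Z,\,f^a\pa/\pa z^a)$ to $Z(f^a)\,\pa/\pa z^a$. Let $\nabla$ be the connection defined by the $y^a$. It is global, because the $y^a$ change linearly over $\cA^0$. Let $\widetilde\nabla_\al$ be the connection defined on $U_\al$ by the $\te^a$. It restricts to $\nabla_\al$ on the image of $\tau$. The differences $S_\al=\nabla-\widetilde\nabla_\al$ are tensors, and
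\begin{equation}\label{dS}
S_\beta-S_\al=-\tau(\nabla_\beta-\nabla_\al).
\end{equation}

For a bilinear operation $C$ and vertical vector fields $Z,Z'$ of form degree $0$, put
\[
(DC)(Z,Z')=D\big(C(Z,Z')\big)-C(DZ,Z')-C(Z,DZ').
\]
On the tensor $S_\al$ this is the differential of the resolution. We have $D\widetilde\nabla_\al=0$, since $D$ commutes with every $\pa/\pa\te^a$. By \eqref{Dpa},
\[
(D\nabla)(\pa_c,\pa_b)=-\nabla(\pa_c,[D,\pa_b])=(\pa_c\pa_b\,\om^a)\,\pa_a .
\]
Hence $DS_\al=R$ on $U_\al$. In view of \eqref{dS}, $R$ is global and closed, and the total differential of the \v{C}ech cochain $(S_\al)$ is $R-\tau(\nabla_\beta-\nabla_\al)$. This proves the first assertion. The second follows because $\tau$ respects products, traces and contractions.
\end{proof}

\section{Reminder on the graph complex}\label{sec:GC}

The definitions in this section are those of \cite[Section 5]{K1} and \cite{W}.

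\subsection{Cochains and graph operations}

A \emph{cochain} of degree $k$ on a graded space, or sheaf of graded spaces, is a sequence $\phi=(\phi_n)_{n\ge0}$ of graded symmetric $n$-linear operations, with $\phi_n$ of degree $k+2-2n$. Cochains form a graded Lie algebra under the commutator of the product
\begin{equation}\label{circ}
(\phi\circ\psi)_n(v_1,\dots,v_n)=\sum_{I\sqcup J=\{1,\dots,n\}}\pm\,\phi_{|J|+1}\big(\psi_{|I|}(v_I),v_J\big),
\end{equation}
where $\pm$ is the Koszul sign of the rearrangement of the $v_i$.

Let $\Gra(n)$ be spanned by the graphs without loops on the vertices $1,\dots,n$, with ordered edges. Permuting the edges multiplies a graph by the sign of the permutation, so graphs with double edges vanish. A graph $\Gamma$ acts on $\cA[[y]][\xi]$ by
\begin{equation}\label{act}
\Gamma(v_1,\dots,v_n)=\mathrm{mult}\Big(\prod_{\text{edges }(i,j)}(e_{i\to j}+e_{j\to i})\;v_1\otimes\dots\otimes v_n\Big).
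\end{equation}
Here $e_{i\to j}$ applies $\pa/\pa\xi_a$ to the $i$-th factor and $\pa_a$ to the $j$-th factor, summing over $a$. Expanding the product gives a sum over the orientations of $\Gamma$. The graph $e$ with two vertices and one edge acts as the Schouten bracket.

\subsection{The complex $\GC$ and the Lie algebra $\grt$}

An element of degree $k$ of $\GC$ is a sequence $\ga=(\ga_n)$, where $\ga_n\in\Gra(n)$ is an $S_n$-invariant combination of graphs with $2n-2-k$ edges. These graphs must be connected, must stay connected when any one vertex is removed, and must have all valencies at least $3$.\footnote{Dropping the second condition gives a quasi-isomorphic complex \cite{CGV,W}. We use the same version as \cite{DRW}.} The bracket is defined as in \eqref{circ}, by substituting a graph into a vertex and reconnecting the edges in all possible ways. The differential is $\pa=[e,-]$. Reconnecting edges is the Leibniz rule, so \eqref{act} takes brackets of graphs to brackets of cochains. We use the same letter for $\ga$ and for its cochain.

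For $n\ge3$, the \emph{wheel} $W_n\in\Gra(n+1)$ has hub $h=n+1$ and the ordered edges
\[
(1,2),\ (h,1),\ (2,3),\ (h,2),\ \dots,\ (n,1),\ (h,n).
\]
Let $w_n(\ga)$ be the coefficient of $W_n$ in $\ga_{n+1}$. Since $W_n$ has $2n$ edges, $w_n$ vanishes on elements of non-zero degree.

\begin{thm}[Willwacher {\cite[Theorem 1.1 and Proposition 9.1]{W}}]\label{thm:W}
There is an isomorphism of Lie algebras $H^0(\GC)\cong\grt$. For odd $n\ge3$, the class corresponding to any homogeneous element $\sigma_n$ of the form \eqref{DD} has a representative $\ga$ which consists of graphs with $n+1$ vertices and satisfies $w_n(\ga)\ne0$.
\end{thm}

\section{The morphism $\Theta:\GC\to\CE(\cF)$}\label{sec:Theta}

Let $Q$ be the cochain on the sheaf $\cF$ whose only components are $Q_1=D$ and $Q_2=\{-,-\}$. Let $\CE(\cF)$ be the dg Lie algebra of cochains $\phi$ on $\cF$ with $\phi_0=0$, with differential $[Q,-]$.

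\begin{thm}\label{thm:Theta}
The expression
\begin{equation}\label{Theta}
\Theta(\ga)_n(v_1,\dots,v_n)=\sum_{r\ge0}\frac1{r!}\,\ga_{r+n}(\underbrace{\om,\dots,\om}_{r},v_1,\dots,v_n)
\end{equation}
is independent of the chart and defines a morphism of dg Lie algebras $\Theta:\GC\to\CE(\cF)$.
\end{thm}

\begin{proof}
Fix a chart. For a cochain $\phi$ of degree $k$ which does not lower the form degree, define $\phi^\om$ by the right hand side of \eqref{Theta}, allowing $n=0$. The sum is finite: its $r$-th term has form degree at least $r$, while its total degree $k+2-2n+\sum|v_i|$ is independent of $r$. Among $r$ copies of the even element $\om$, there are $\binom rj$ ways to choose the $j$ copies that enter $\psi$ in \eqref{circ}. Therefore $(\phi\circ\psi)^\om=\phi^\om\circ\psi^\om$, and $\phi\mapsto\phi^\om$ preserves brackets.

Equations \eqref{MC} say that $(d+e)^\om=Q$. Graph operations commute with $d$, so
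\[
[Q,\ga^\om]=[d+e,\ga]^\om=(\pa\ga)^\om .
\]
Moreover $\ga^\om_0=0$. Indeed, a graph in $\ga_r$ has at least $3r/2$ edges, each edge removes one $\xi$, and $r$ copies of $\om$ contain only $r$ of them.

It remains to change the chart. The operators $e_{i\to j}$ are invariant under the $\cA^0$-linear substitution \eqref{change}. The difference $\om'-\om$ has degree two in the variables $y,\xi$, while every vertex differentiates its argument at least three times. So replacing $\om$ by $\om'$ does not change \eqref{Theta}.
\end{proof}

Operations on a sheaf act on its Thom--Sullivan complex of derived global sections. Hence $\CE(\cF)$ maps to the Chevalley--Eilenberg complex of these sections, which is the model of the deformation complex of $\Tp$ used in \cite{DRW}. By Remark \ref{rem:same}, the composition of this map with \eqref{Theta} is the morphism $\Theta$ of that paper.

In arity one, Theorem \ref{thm:Theta} says that $\ga\mapsto\Theta(\ga)_1$ preserves brackets and that $[D,\Theta(\ga)_1]=\Theta(\pa\ga)_1$. For a cocycle $\ga$, the map $\Theta(\ga)_1$ therefore induces an operator
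\[
\rho_\ga:H^\bullet(X,\Tp)\to H^\bullet(X,\Tp)
\]
which depends only on the class of $\ga$. These operators define an action of the Lie algebra $H^\bullet(\GC)$.

\begin{cor}\label{cor:Lie}
For a cocycle $\ga$ of degree zero, $\rho_\ga$ is a derivation of the Schouten bracket.
\end{cor}

\begin{proof}
Put $\phi=\Theta(\ga)$. In arity two, the equation $[Q,\phi]=0$ reads
\begin{multline*}
\phi_1\{u,v\}-\{\phi_1u,v\}-\{u,\phi_1v\}\\
=D\phi_2(u,v)-\phi_2(Du,v)-(-1)^{|u|}\phi_2(u,Dv).
\end{multline*}
The left hand side is thus a null-homotopic map of complexes of sheaves on $\cF\otimes_\bbK\cF$, so it induces zero on cohomology.
\end{proof}

\section{Only wheels contribute to $\Theta(\ga)_1$}\label{sec:wheels}

\begin{thm}\label{thm:wheels}
For every cocycle $\ga\in\GC$ and every smooth variety $X$,
\begin{equation}\label{formula}
\rho_\ga=\sum_{n\ge3}(n-1)!\;w_n(\ga)\;\iota_{\ch_n(X)} .
\end{equation}
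\end{thm}

The combinatorial part of the proof is the following count.

\begin{claim}\label{cl:count}
Let $\Gamma$ be a graph occurring in $\ga_{n+1}$. Suppose it is oriented so that each of the vertices $1,\dots,n$ emits at most one arrow. Then its arrows are a directed cycle through $1,\dots,n$ together with the $n$ arrows $h\to i$, where $h=n+1$.
\end{claim}

\begin{proof}
Each vertex $i\le n$ receives at least two arrows, and at most one of them comes from $h$. So it receives at least one arrow from $\{1,\dots,n\}$. But these $n$ vertices emit at most $n$ arrows in all. Hence the arrows they emit form the graph of a permutation of $\{1,\dots,n\}$, and the second arrow into each $i$ comes from $h$. The permutation is a single cycle because $\Gamma$ stays connected when $h$ is removed.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wheels}}

Expand $\ga_{n+1}(\om,\dots,\om,v)$ as a sum over oriented graphs. Since $\om$ is linear in $\xi$, only the oriented graphs of Claim \ref{cl:count} contribute. There are $(n-1)!$ of them, one for each cyclic order of $1,\dots,n$, and $S_n$ permutes them transitively. As $\ga_{n+1}$ is invariant and $\om$ is even, they all make the same contribution. For the standard cyclic order this contribution is
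\[
w_n(\ga)\;\mathrm{mult}\Big(\prod_{i\in\mathbb{Z}/n}\big(e_{i\to i+1}\,e_{h\to i}\big)\;\om\otimes\dots\otimes\om\otimes v\Big).
\]

Let $a_i$ and $c_i$ be the summation indices of the arrows $i\to i+1$ and $h\to i$. The $i$-th copy of $\om$ is differentiated in $\xi_{a_i}$, $y^{a_{i-1}}$ and $y^{c_i}$, and the arrow $h\to i$ differentiates $v$ in $\xi_{c_i}$. Each factor $e_{i\to i+1}e_{h\to i}$ is even, so no signs arise, and the vertex $i$ with its spoke contributes the even operator
\[
(\pa_{a_{i-1}}\pa_{c_i}\om^{a_i})\,\frac{\pa}{\pa\xi_{c_i}}=R^{a_i}_{a_{i-1}} .
\]
The product of these operators, summed over the indices, is $\tr(R^n)$. With the factor $1/n!$ from \eqref{Theta}, we obtain
\[
\Theta(\ga)_1=\sum_{n\ge3}\frac{w_n(\ga)}{n}\,\tr(R^n).
\]
Proposition \ref{prop:At} now gives \eqref{formula}. \qed

\section{The operators $\rho_\ga$ are derivations of the cup product}\label{sec:cup}

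\begin{thm}\label{thm:Ger}
For every cocycle $\ga\in\GC$, the operator $\rho_\ga$ satisfies the Leibniz rule for both the bracket and the product of $H^\bullet(X,\Tp)$.
\end{thm}

\begin{proof}
By \eqref{formula}, cocycles of non-zero degree act by zero, so let $\ga$ have degree zero. The bracket is covered by Corollary \ref{cor:Lie}.

Let $X'=X\times\bbA^1$, let $t$ be the coordinate on $\bbA^1$, and let $\eta=\pa/\pa t$, a polyvector field of degree $1$. Write $H$ and $H'$ for the cohomology of polyvector fields on $X$ and $X'$, and $\rho$ and $\rho'$ for the actions of $\ga$ on them. The \v{C}ech complex of the cover by the charts $U_\al\times\bbA^1$ shows that
\[
H'=\bbK[t,\eta]\otimes H .
\]
Here $H$ is a Gerstenhaber subalgebra, $t$ and $\eta$ have zero bracket with $H$, and $\{\eta,t\}=1$. Hence
\begin{equation}\label{key}
\{\eta u,\,tv\}=uv-t\eta\,\{u,v\}\qquad\text{for }u,v\in H .
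\end{equation}

The Atiyah cocycle of this cover is the pullback of that of $X$, extended by zero in the direction of $\bbA^1$. So $\ch_n(X')$ is the pullback of $\ch_n(X)$ for $n\ge1$, and contraction with it is $\mathrm{id}\otimes\iota_{\ch_n(X)}$. The coefficients in \eqref{formula} are the same for all varieties. Therefore $\rho'=\mathrm{id}\otimes\rho$.

Corollary \ref{cor:Lie}, applied to $X'$, now gives
\[
\rho'\{\eta u,\,tv\}=\{\eta\,\rho(u),\,tv\}+\{\eta u,\,t\,\rho(v)\}.
\]
Substitute \eqref{key} and compare the coefficients of $1\in\bbK[t,\eta]$. The result is $\rho(uv)=\rho(u)\,v+u\,\rho(v)$.
\end{proof}

\begin{remark}
The bracket on $X$ alone would not suffice. On a K3 surface, $H$ is concentrated in even degrees, so its bracket vanishes and $\iota_{\ch_2}$ is trivially a derivation of it. But a non-zero global bivector field $p$ satisfies $p^2=0$ and $p\cdot\iota_{\ch_2}(p)\neq0$. Thus $\iota_{\ch_2}$ is not a derivation of the product.
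\end{remark}

\section{Deligne--Drinfeld elements and the Chern character}\label{sec:main}

Through the isomorphism of Theorem \ref{thm:W}, the operators $\rho_\ga$ give an action of $\grt$ on $H^\bullet(X,\Tp)$. We can now deduce the main theorem of \cite{DRW}.

\begin{thm}\label{thm:main}
Let $n\ge3$ be odd and let $\sigma_n\in\grt$ be any Deligne--Drinfeld element \eqref{DD}. There is a non-zero $\lambda\in\bbK$ with the following property. For every smooth variety $X$ over $\bbK$, the element $\sigma_n$ acts on the Gerstenhaber algebra $H^\bullet(X,\Tp)$ by a derivation, and this derivation equals $\lambda\,\iota_{\ch_n(X)}$.
\end{thm}

\begin{proof}
The action depends only on the cohomology class, so we may use the representative $\ga$ from Theorem \ref{thm:W}. Its graphs have $n+1$ vertices, so only the $n$-th term of \eqref{formula} survives. Thus $\rho_\ga=\lambda\,\iota_{\ch_n(X)}$ with $\lambda=(n-1)!\,w_n(\ga)\ne0$. It is a derivation by Theorem \ref{thm:Ger}.
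\end{proof}

\begin{cor}
For odd $n\ge3$, the operator $\iota_{\ch_n(X)}$ is a derivation of both the cup product and the Schouten bracket on $H^\bullet(X,\Tp)$. \qed
\end{cor}

\end{document}
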